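\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\db}{\bar\partial}
\newcommand{\av}{\operatorname{av}}

\numberwithin{equation}{section}

\begin{document}

\title[Polynomial approximation with subharmonic weights]{A criterion for weighted-$L^2$ polynomial approximation with arbitrary subharmonic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Omega$ be a bounded Carath\'eodory domain and $\varphi$ any subharmonic function on $\Omega$. We prove that polynomials are dense in $H^2(\Omega,e^{-\varphi})$ if and only if $e^{\varphi}\le\sum|P_k|^2$ for some polynomials $P_k$ whose norms are square summable. With one more condition, on the boundary, the criterion extends to all bounded simply connected domains. In particular, density holds on a Carath\'eodory domain when $\varphi$ is bounded above and $e^{-\varphi}$ is integrable. We determine all bounded simply connected domains with this last property, and show that it fails for every unbounded radial majorant of $\varphi$ and in the ball of $\C^2$.
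\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega\subset\C$ be a bounded domain and $\varphi\not\equiv-\infty$ a subharmonic function on $\Omega$. We write $H^2(\Omega,e^{-\varphi})$ for the Hilbert space of all $f\in\mathcal O(\Omega)$ with
$$
\|f\|^2_{\Omega,\varphi}:=\int_\Omega|f|^2e^{-\varphi}d\lambda<\infty,
$$
where $\lambda$ is area measure. We say that \emph{polynomials are dense} in this space if those which belong to it form a dense subspace. A bounded simply connected domain is a \emph{Carath\'eodory domain} if it has the same boundary as the unbounded component of $\C\setminus\overline\Omega$.

For $\varphi=0$, density on Carath\'eodory domains goes back to Farrell and Markushevich (see \cite{CF}). Hedberg \cite{Hedberg} treated certain continuous weights. Bourdon \cite{Bourdon} deduced from his work that the unweighted theorem holds on every bounded simply connected domain for which polynomials are weak-star dense in $H^\infty(\Omega)$. Singular weights were admitted by Biard, Forn\ae ss and Wu \cite[Theorem 1.3]{BFW}. They proved density on Carath\'eodory domains for every $\varphi$ which is subharmonic \emph{in a neighborhood of $\overline\Omega$}. This theorem was extended to unions of Carath\'eodory domains and Lipschitz graphs in \cite{BFW2}, and to certain pseudoconvex domains by Chen, Forn\ae ss and Wu \cite{CFW}. Apart from powers of the boundary distance, the weights in these density theorems are still required to extend across the boundary. Problem~1 of \cite{CFW} asks, for approximation by functions holomorphic near $\overline\Omega$, what happens when $\varphi$ is given only on $\Omega$. For polynomials in the plane, the problem reads as follows.

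\begin{question}\label{question}
For which subharmonic functions $\varphi$ on $\Omega$ are polynomials dense in $H^2(\Omega,e^{-\varphi})$?
\end{question}

Some condition is needed even on the unit disc $\D$. Density fails for $\varphi=\operatorname{Re}\frac{1+z}{1-z}$, because atomic singular inner functions are not cyclic in the Bergman space \cite{HKZ}. Our answer depends on the following existence result.

\begin{proposition}\label{prop:majorant}
There is an absolute constant $C$ with the following property. If $\Omega$ is a bounded simply connected domain and $\varphi$ is subharmonic on $\Omega$, then there are $f_1,f_2,\ldots\in\mathcal O(\Omega)$ such that
$$
e^{\varphi}\le\sum_k|f_k|^2\quad\text{on }\Omega,\qquad \sum_k\|f_k\|^2_{\Omega,\varphi}\le C\lambda(\Omega).
$$
\end{proposition}

The bound is optimal up to the value of $C$, since the first inequality forces $\sum\|f_k\|_{\Omega,\varphi}^2\ge\lambda(\Omega)$. To majorize $e^\varphi$ at a single point is the one-point case of the Ohsawa--Takegoshi theorem \cite{OT}. Here all points are treated at once. Our main result is

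\begin{theorem}\label{th:main}
Let $\Omega$ be a Carath\'eodory domain and $\varphi$ any subharmonic function on $\Omega$. Polynomials are dense in $H^2(\Omega,e^{-\varphi})$ if and only if there are polynomials $P_1,P_2,\ldots$ such that
\begin{equation}\label{eq:criterion}
e^{\varphi}\le\sum_k|P_k|^2\quad\text{on }\Omega,\qquad\sum_k\|P_k\|^2_{\Omega,\varphi}<\infty.
\end{equation}
\end{theorem}

When $\varphi$ is bounded above and $e^{-\varphi}$ is integrable, one constant polynomial satisfies \eqref{eq:criterion}. Slightly more is true.

\begin{corollary}\label{co:bounded}
Let $\varphi$ be subharmonic and bounded above on a Carath\'eodory domain $\Omega$. If $H^2(\Omega,e^{-\varphi})$ contains a nonzero polynomial, then polynomials are dense in it.
\end{corollary}

This contains \cite[Theorem 1.3]{BFW}. Indeed, a function subharmonic near $\overline\Omega$ is bounded above on $\Omega$, and the space contains every polynomial vanishing to high order at the finitely many points of $\overline\Omega$ with Lelong number at least $2$. Here are two consequences for functions that need not be bounded above.

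\begin{corollary}\label{co:other}
\textup{(a)} If $\Omega$ is a Carath\'eodory domain and polynomials are dense for two subharmonic functions $\varphi_1,\varphi_2$, then they are dense for $\max(\varphi_1,\varphi_2)$.

\textup{(b)} Let $\varphi$ be subharmonic on $\D$ and $M(r)=\max_{|z|=r}\varphi^+(z)$. If $e^{M(|z|)-\varphi(z)}$ is integrable, then polynomials are dense in $H^2(\D,e^{-\varphi})$.
\end{corollary}

For harmonic $\varphi$ on $\D$, Question \ref{question} is the problem of cyclic vectors in the Bergman space. Theorem \ref{th:main} gives a majorization criterion for these vectors; we do not claim a description of them by boundary data.

On non-Carath\'eodory domains, such as the moon-shaped domains studied in \cite{BFW}, the criterion remains true if one sets $\varphi=+\infty$ on the boundary.

\begin{theorem}\label{th:general}
Let $\Omega$ be any bounded simply connected domain and $\varphi$ a subharmonic function on $\Omega$ with $e^{-\varphi}\in L^1(\Omega)$. Polynomials are dense in $H^2(\Omega,e^{-\varphi})$ if and only if there are polynomials $P_k$ which satisfy \eqref{eq:criterion} and
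\begin{equation}\label{eq:boundary}
\sum_k|P_k(z)|^2=\infty\qquad\text{for every }z\in\partial\Omega.
\end{equation}
\end{theorem}

Integrability of $e^{-\varphi}$ only says that the space contains all polynomials, and Lemma \ref{le:reduction} reduces the general case to this one. We can also identify the domains on which Corollary \ref{co:bounded} holds.

\begin{theorem}\label{th:domains}
For a bounded simply connected domain $\Omega$, the following are equivalent.
\begin{enumerate}
\item Polynomials are dense in $H^2(\Omega,e^{-\varphi})$ for every negative subharmonic function $\varphi$ on $\Omega$ with $e^{-\varphi}\in L^1(\Omega)$.
\item Polynomials are weak-star dense in $H^\infty(\Omega)$.
\end{enumerate}
\end{theorem}

The domains in (2) were described geometrically by Sarason \cite{Sarason1}. Finally, Corollary \ref{co:bounded} is sharp with respect to the growth of $\varphi$ and to the dimension.

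\begin{example}\label{ex:growth}
For every increasing unbounded function $\omega:[0,1)\to[0,\infty)$ there is a subharmonic function $\varphi$ on $\D$, with $\varphi(z)\le\omega(|z|)$ and $e^{-\varphi}$ integrable, for which polynomials are not dense.
\end{example}

\begin{example}\label{ex:ball}
There is a negative plurisubharmonic function $\varphi$ on the unit ball of $\C^2$, with $e^{-\varphi}$ integrable, for which polynomials are not dense.
\end{example}

The proof in \cite{BFW} solves a $\db$-equation on domains containing $\overline\Omega$, which is not possible here. We work inside $\Omega$ with the magnetic Schr\"odinger operator attached to the weight. The use of this operator, and of Kato's inequality, in one-variable $\db$-problems is due to Christ \cite{Christ} and Berndtsson \cite{B1,B2}. We also use the trace estimate of Berger and Shaw \cite{BS} and, for Theorem \ref{th:general}, Thomson's theorem \cite{Thomson}.

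Section 2 contains the proof of Proposition \ref{prop:majorant}. In Section 3 we prove Theorem \ref{th:main} and its corollaries by a maximum principle. Sections 4 and 5 treat Theorems \ref{th:general} and \ref{th:domains}, and the examples are constructed in Section 6.

\section{Proof of Proposition \ref{prop:majorant}}

We write $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$, so that $\Delta=4\partial\db$. The mean of $y$ over the disc $D(w,s)$ is $\av_{D(w,s)}y$, and $\M$ is the Hardy--Littlewood maximal operator. In this section all implied constants are absolute. We need Kato's inequality in the following form.

\begin{lemma}\label{le:kato}
If $\Psi$ is smooth and subharmonic and $u$ is smooth, then, as distributions,
$$
\Delta\big(|u|e^{\Psi/2}\big)\ge-4e^{-\Psi/2}\big|\partial(e^{\Psi}\db u)\big|.
$$
\end{lemma}

\begin{proof}
Put $V=|u|e^{\Psi/2}$ and $\partial_\Psi=\partial+\Psi_z$. Differentiation gives
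\begin{align*}
\partial\db V^2&=e^\Psi\big(|\partial_\Psi u|^2+|\db u|^2+\Psi_{z\bar z}|u|^2+2\operatorname{Re}(\bar u\,\partial_\Psi\db u)\big),\\
|\partial V^2|^2&\le2V^2e^\Psi\big(|\partial_\Psi u|^2+|\db u|^2\big).
\end{align*}
Hence $V_\varepsilon=(V^2+\varepsilon)^{1/2}$ satisfies
$$
\partial\db V_\varepsilon=\frac{\partial\db V^2}{2V_\varepsilon}-\frac{|\partial V^2|^2}{4V_\varepsilon^3}\ge-e^{\Psi/2}|\partial_\Psi\db u|.
$$
Let $\varepsilon\to0$.
\end{proof}

The proposition will follow by duality from the next estimate.

\begin{lemma}\label{le:carleson}
Let $\varphi$ be smooth and subharmonic near $\overline\D$. Let $\nu$ be a finite positive measure on $\{|z|\le1/2\}$ such that
\begin{equation}\label{eq:carleson}
\int|f|^2e^{-\varphi}d\nu\le\|f\|^2_{\D,\varphi},\qquad f\in H^2(\D,e^{-\varphi}).
\end{equation}
Then the total mass $\|\nu\|$ is at most an absolute constant $C_0$.
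\end{lemma}

Fix such a $\varphi$. We work in the unweighted space $L^2(\D)$ and extend all functions by zero outside $\D$. Put
$$
T=\db+\tfrac12\varphi_{\bar z},\qquad T^*=-\partial+\tfrac12\varphi_z,\qquad \A=\ker T=e^{-\varphi/2}H^2(\D,e^{-\varphi}).
$$
Let $\Pi$ be the orthogonal projection onto $\A$, and let $K_z\in\A$ be the reproducing kernel of $\A$ at $z$. With $\nabla_\varphi=\nabla+\frac i2(\varphi_y,-\varphi_x)$ we have
$$
L:=TT^*=-\tfrac14\nabla_\varphi\cdot\nabla_\varphi+\tfrac18\Delta\varphi .
$$
We take $L$ with Dirichlet conditions. Its domain $W^{2,2}\cap W^{1,2}_0$ embeds in $C^{1/2}(\overline\D)$. Since $\Delta\varphi\ge0$, we have $\|\nabla_\varphi Y\|^2\le4\|T^*Y\|^2$ on $W^{1,2}_0$. The diamagnetic inequalities (see \cite{HS}) state that
\begin{equation}\label{eq:diamagnetic}
\big|\nabla|Y|\big|\le|\nabla_\varphi Y|,\qquad|e^{-tL}Y|\le p_t*|Y|,\quad\text{where } p_t(z)=\frac{e^{-|z|^2/t}}{\pi t}.
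\end{equation}
In particular $\|L^{-1}\|\lesssim1$.

Polynomials are dense in $H^2(\D,e^{-\varphi})$ because $\varphi$ is bounded. Let $e_0,e_1,\ldots$ be the orthonormal polynomials multiplied by $e^{-\varphi/2}$. They form an orthonormal basis of $\A$. Define
$$
F_k=L^{-1}e_k,\qquad\ell=\Big(\sum_k|F_k|^2\Big)^{1/2},\qquad E=\sum_k|\nabla_\varphi F_k|^2,\qquad N=1+(\M E)^{1/2}.
$$
Note that $\ell(w)=\sup\{|L^{-1}f(w)|:f\in\A,\ \|f\|\le1\}$. Thus $\ell$ is continuous on $\C$ and vanishes outside $\D$. It will serve as a local length scale.

\begin{lemma}\label{le:basic}
The following hold.
\begin{enumerate}
\item $(L^{-1}K_z)(z)=1/\pi$ for every $z\in\D$.
\item $\int E\,d\lambda\le4$.
\item $\big(\av_{D(w,s)}|\ell-\ell(w)|^2\big)^{1/2}\lesssim sN(w)$ for all $w\in\C$, $s>0$.
\item $\ell(w)\lesssim s+\av_{D(w,s)}\ell$ for all $w\in\C$, $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Cauchy transform
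$$
u(w)=\frac1\pi\int_\D\frac{\zeta-z}{w-\zeta}\,e^{-\varphi(\zeta)/2}\,\overline{K_z(\zeta)}\,d\lambda(\zeta)
$$
lies in $W^{1,2}_{\rm loc}(\C)$ and is continuous in $\D$. By the reproducing property, $u(w)=0$ for $|w|>1$ and $u(z)=-e^{-\varphi(z)/2}/\pi$. So $Y=-\bar ue^{\varphi/2}$ belongs to $W_0^{1,2}(\D)$ and $Y(z)=1/\pi$. Moreover $T^*Y=(\bar\zeta-\bar z)K_z$, whence $LY=K_z$.

(2) This is the cyclic case of the Berger--Shaw estimate. We have $T^*F_k\perp\A$ and $T(T^*F_k-\bar ze_k)=0$, so $T^*F_k=(1-\Pi)(\bar ze_k)$. The numbers $c_{jk}=\langle ze_j,e_k\rangle$ vanish for $k>j+1$. Therefore
$$
\sum_{k\le n}\|T^*F_k\|^2=\sum_{j\le n}\sum_k|c_{jk}|^2-\sum_{k\le n}\sum_j|c_{jk}|^2\le|c_{n,n+1}|^2\le1 .
$$

(3) By (2) and \eqref{eq:diamagnetic}, $\ell\in W^{1,2}(\C)$ and $|\nabla\ell|^2\le E$. Apply the Poincar\'e inequality on the discs $D(w,2^{-n}s)$, $n\ge0$, and sum.

(4) Let $f\in\A$, $\|f\|\le1$ and $Y=L^{-1}f$. Lemma \ref{le:kato}, applied to $\bar Ye^{-\varphi/2}$, gives $\Delta|Y|\ge-4|f|$ in $\D$. Let $g$ be the Green potential on $D(w,s)$ with $-\Delta g=4|f|$. It is continuous, and $0\le g\lesssim s$ by the Cauchy--Schwarz inequality. The function $|Y|-g$ is subharmonic in $D(w,s)\cap\D$. It also has the sub-mean value property at the other points of $D(w,s)$, because $Y$ vanishes there. Hence $|Y(w)|\le g(w)+\av_{D(w,s)}\ell$. Take the supremum over $f$.
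\end{proof}

We now split the identity (1) into scales. Put $r_j=2^{-j}$, $B_0=e^{-L}L^{-1}$ and
$$
B_j=\big(e^{-r_j^2L}-e^{-7r_j^2L}\big)L^{-1}=\int_{r_j^2}^{7r_j^2}e^{-tL}\,dt,\qquad j\ge1.
$$
Since $8r_j^2=2r_{j-1}^2$,
\begin{equation}\label{eq:telescope}
\sum_{j=0}^ne^{-r_j^2L}B_j=e^{-2r_n^2L}L^{-1}.
\end{equation}
Define
$$
\beta_j(w)=r_j^{-1}\sup\{|B_jf(w)|:f\in\A,\ \|f\|\le1\}
$$
and $Z_m=\{w\in\D:2^m\le N(w)<2^{m+1}\}$ for $m\ge0$. By Lemma \ref{le:basic}(2) and the weak type inequality for $\M$, these sets cover almost all of $\D$, and $\lambda(Z_m)\lesssim4^{-m}$.

\begin{lemma}\label{le:scales}
If $\gamma\ge0$ vanishes outside $Z_m$, then
$$
\int\gamma\sum_{j\ge0}\beta_j\,d\lambda\lesssim2^{m/2}\int_\D\M\gamma\,d\lambda .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:diamagnetic}, $\beta_0\lesssim1$. Fix $j\ge1$ and $w\in Z_m$, and write $r=r_j$ and $p(x)=p_{7r^2}(x-w)$. The two formulas for $B_j$ and \eqref{eq:diamagnetic} give
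\begin{equation}\label{eq:beta}
\beta_j(w)\lesssim r\sup_{f\in\A,\,\|f\|\le1}\int p|f|\,d\lambda\lesssim1,\qquad\beta_j(w)\lesssim\frac1r\int p\,\ell\,d\lambda .
\end{equation}

\emph{The scales $r\le\ell(w)$.} Put $R=(r\ell(w))^{1/2}\ge r$. Choose a cut-off function $0\le\chi\le1$, supported in $D(w,2R)$ and equal to $1$ on $D(w,R)$, with $|\nabla\chi|\lesssim1/R$. Let $f\in\A$, $\|f\|\le1$. Since $Tf=0$ and $F_k\in W_0^{1,2}$, we have $\db(f\overline{F_k})=-f\,\overline{T^*F_k}$ on $\C$. The Cauchy--Pompeiu formula and Minkowski's inequality give, for almost every $x$,
$$
(\chi|f|\ell)(x)\lesssim\int\frac{|f|\,\big(\chi\sqrt E+|\nabla\chi|\ell\big)(\zeta)}{|x-\zeta|}\,d\lambda(\zeta).
$$
Multiply by $p(x)$ and integrate, using $\int p(x)|x-\zeta|^{-1}d\lambda(x)\lesssim(r+|\zeta-w|)^{-1}$. By the Cauchy--Schwarz inequality and Lemma \ref{le:basic}(3),
$$
\int p\chi|f|\ell\,d\lambda\lesssim\frac{\|\sqrt E\|_{L^2(D(w,2R))}}{r}+\frac{\|\ell\|_{L^2(D(w,2R))}}{R^2}\lesssim\frac Rr N(w)+\frac{\ell(w)}R .
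$$
Lemma \ref{le:basic}(3), used on the discs $D(w,2^nr)$, also gives
$$
\int p|f|\,|\ell-\ell(w)|\,d\lambda\le\|p\,(\ell-\ell(w))\|_{L^2(\C)}\lesssim N(w).
$$
Finally, $\int p(1-\chi)|f|\,d\lambda\le\|p(1-\chi)\|_{L^2(\C)}\lesssim1/R$. Together these bounds yield
$$
\beta_j(w)\lesssim\frac{RN(w)}{\ell(w)}+\frac rR\lesssim N(w)\Big(\frac r{\ell(w)}\Big)^{1/2}.
$$
Since $\beta_j\lesssim\beta_j^{1/2}$, the sum over these scales is $\lesssim N(w)^{1/2}\lesssim2^{m/2}$. This suffices, because $\gamma\le\M\gamma$ almost everywhere.

\emph{The scales $r>\ell(w)$.} Put $d(x)=1+|x-w|/r$ and $\sigma=r^{-2}\int d^{-8}(\ell/r)\,d\lambda$. By \eqref{eq:beta}, $\beta_j(w)\lesssim\min(1,\sigma)$. By Lemma \ref{le:basic}(4), $\ell/r\lesssim(1+\sigma)d^8$ everywhere. Inserting the square root of this bound in the definition of $\sigma$, we get
$$
\beta_j(w)\lesssim\frac\sigma{(1+\sigma)^{1/2}}\lesssim\frac1{r^2}\int d^{-4}\Big(\frac\ell r\Big)^{1/2}d\lambda\lesssim\sum_{n\ge0}4^{-n}\av_{D(w,2^nr)}\Big(\frac\ell r\Big)^{1/2}.
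$$
For $s=2^nr>\ell(w)$, parts (4) and (3) of Lemma \ref{le:basic} show that on $D(w,s)$
$$
\ell\lesssim s+\av_{D(w,2s)}\ell\lesssim sN(w).
$$
So the function in the $n$-th mean may be replaced by
$$
y_{jn}=(\ell/r_j)^{1/2}\,\mathbf 1_{\{\ell\le C2^{m+n}r_j\}},
$$
where $C$ is absolute. Summing a geometric series gives $\sum_jy_{jn}\lesssim2^{(m+n)/2}\mathbf 1_\D$. By Fubini's theorem, these scales contribute at most a constant times
$$
\sum_n4^{-n}\sum_j\int y_{jn}\,\M\gamma\,d\lambda\lesssim2^{m/2}\int_\D\M\gamma\,d\lambda .
$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:carleson}]
Apply \eqref{eq:telescope} to $K_z$. The right side tends to $L^{-1}K_z$ in the domain of $L$, hence uniformly. By Lemma \ref{le:basic}(1) and \eqref{eq:diamagnetic},
\begin{equation}\label{eq:one}
\frac1\pi\le\sum_j\int_\D p_{r_j^2}(z-w)\,|B_jK_z(w)|\,d\lambda(w).
\end{equation}
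Let $g_{j,w}\in\A$ represent the functional $f\mapsto B_jf(w)$. Then $|B_jK_z(w)|=|g_{j,w}(z)|$. By \eqref{eq:carleson}, the norm of $g_{j,w}$ in $L^2(\nu)$ is at most $\|g_{j,w}\|=r_j\beta_j(w)$. Also
$$
\int p_{r_j^2}(z-w)^2d\nu(z)\lesssim r_j^{-2}\M\nu(w).
$$
Integrating \eqref{eq:one} against $\nu$ and using the Cauchy--Schwarz inequality, we obtain
$$
\|\nu\|\lesssim\int_\D(\M\nu)^{1/2}\sum_j\beta_j\,d\lambda .
$$
Put $\gamma_m=\mathbf 1_{Z_m}(\M\nu)^{1/2}$. The weak type inequality implies
$$
\int_{Z_m}(\M\nu)^{3/5}d\lambda\lesssim\lambda(Z_m)^{2/5}\|\nu\|^{3/5}.
$$
Therefore $\int_\D\M\gamma_m\,d\lambda\lesssim\|\gamma_m\|_{L^{6/5}}\lesssim2^{-2m/3}\|\nu\|^{1/2}$. Lemma \ref{le:scales} now gives
$$
\|\nu\|\lesssim\sum_m2^{m/2-2m/3}\|\nu\|^{1/2}\lesssim\|\nu\|^{1/2},
$$
as required.
\end{proof}

We shall use twice the following consequence of the Hahn--Banach theorem.

\begin{lemma}\label{le:separation}
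Let $\mathcal S$ be a convex set of real continuous functions on a compact set $X$. Suppose that for each probability measure $\nu$ on $X$ there is $S\in\mathcal S$ with $\int S\,d\nu>1$. Then some $S\in\mathcal S$ satisfies $S>1$ on $X$.
\end{lemma}

\begin{proof}
Otherwise, separate $\mathcal S$ from the open convex set $\{y\in C(X):y>1\}$. The separating measure is positive. After normalization, it contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:majorant}]
First let $\varphi$ be smooth and subharmonic near $\overline\D$. Apply Lemma \ref{le:separation} on $\{|z|\le1/2\}$ to the finite sums $e^{-\varphi}\sum|f_k|^2$ with $\sum\|f_k\|_{\D,\varphi}^2\le2C_0$. Its hypothesis holds, since otherwise $2C_0\nu$ would satisfy \eqref{eq:carleson}. So one of these sums exceeds $1$ on $\{|z|\le1/2\}$.

Next let $\varphi$ be any subharmonic function on $\D$. Choose smooth subharmonic functions $\varphi_j\downarrow\varphi$, defined near $\{|z|\le t_j\}$, where $2/3<t_j\uparrow1$. After rescaling, the first step gives kernels $S_j(z,w)=\sum_kf_{jk}(z)\overline{f_{jk}(w)}$ with
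$$
S_j(z,z)\ge e^{\varphi(z)}\quad(|z|\le1/3),\qquad\int_{|z|<t_j}S_j(z,z)e^{-\varphi_j}d\lambda\le2C_0.
$$
The $\varphi_j$ are locally uniformly bounded above, so the $S_j$ form a normal family. A subsequential limit is a positive semidefinite kernel, holomorphic in $z$ and $\bar w$. It equals $\sum f_k(z)\overline{f_k(w)}$, where $(f_k)$ is an orthonormal basis of the associated Hilbert space of holomorphic functions. By Fatou's lemma,
\begin{equation}\label{eq:local}
\sum_k|f_k|^2\ge e^\varphi\quad\text{on }\{|z|\le1/3\},\qquad\sum_k\|f_k\|^2_{\D,\varphi}\le2C_0 .
\end{equation}

For general $\Omega$, choose a maximal set of points $z_i\in\Omega$ with mutual pseudohyperbolic distances at least $1/3$, and conformal maps $\psi_i:\D\to\Omega$ with $\psi_i(0)=z_i$. The sets $\psi_i(D(0,1/3))$ cover $\Omega$, and the sets $\psi_i(D(0,1/6))$ are disjoint. Let $(f_{ik})_k$ satisfy \eqref{eq:local} for the subharmonic function $\varphi\circ\psi_i-\log|\psi_i'|^2$, and put $c_i=\max_{|z|\le1/3}|\psi_i'|$. The functions $h_{ik}=c_if_{ik}\circ\psi_i^{-1}$ satisfy $\sum_k|h_{ik}|^2\ge e^\varphi$ on $\psi_i(D(0,1/3))$. By Koebe's distortion theorem,
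$$
\sum_k\|h_{ik}\|^2_{\Omega,\varphi}\le2C_0c_i^2\lesssim\lambda\big(\psi_i(D(0,1/6))\big).
$$
Summation over $i$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

From now on $\psi:\D\to\Omega$ is a conformal map and $b=\psi^{-1}$. The outer function in the next lemma is needed only for Corollary \ref{co:bounded}.

\begin{lemma}\label{le:sufficient}
Let $\Omega$ be bounded and simply connected, and let $\varphi$ be subharmonic on $\Omega$ with $e^{-\varphi}\in L^1(\Omega)$. Suppose that $f_k\in H^\infty(\Omega)$, that $\sum\|f_k\|^2_{\Omega,\varphi}<\infty$, and that
$$
|q\circ b|^2e^\varphi\le\sum_k|f_k|^2\quad\text{almost everywhere}
$$
for some outer function $q\in H^\infty(\D)$. Then $H^\infty(\Omega)$ is dense in $H^2(\Omega,e^{-\varphi})$.
\end{lemma}

\begin{proof}
Put $\Phi=\varphi\circ\psi-\log|\psi'|^2$, $S=\sum|f_k\circ\psi|^2$ and $\rho=1-|z|^2$. Composition with $\psi$ is a unitary map onto $H^2(\D,e^{-\Phi})$. The function $Se^{-\Phi}$ is integrable, and $|q\psi'|^2e^\Phi\le S$. Let $h\in H^2(\D,e^{-\Phi})$ be orthogonal to $H^\infty(\D)$. Put
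$$
g=\bar he^{-\Phi}\in L^1(\D),\qquad G=|h|e^{-\Phi/2}\in L^2(\D),
$$
$$
u(z)=\frac1\pi\int_\D\frac{g(\zeta)}{z-\zeta}\,d\lambda(\zeta),\qquad v=|u|e^{\Phi/2}.
$$
Since $\db u=g$, it is enough to prove that $v=0$ almost everywhere.

\emph{Step 1: a differential inequality.} If $\kappa$ is holomorphic and $\eta$ is smooth and subharmonic on $\D$, then
\begin{equation}\label{eq:kato}
\Delta\big(|\kappa|e^\eta v\big)\ge-4|\kappa'+2\kappa\,\partial\eta|\,e^\eta G .
\end{equation}
For smooth $\Phi$ this is Lemma \ref{le:kato} for $\kappa u$ and $\Psi=\Phi+2\eta$, because $\partial\bar h=0$. In general, take a relatively compact disc $D'\subset\D$ and smooth subharmonic $\Phi_j\downarrow\Phi$ near $\overline{D'}$. Let $u_j$ be $u$ plus the Cauchy transform of $\mathbf 1_{D'}\bar h(e^{-\Phi_j}-e^{-\Phi})$. Then $\db u_j=\bar he^{-\Phi_j}$ on $D'$, so $u_j$ is smooth there. Moreover $u_j\to u$ in $L^1(D')$, and $e^{\Phi_j/2}\to e^{\Phi/2}$ boundedly. So \eqref{eq:kato} passes to the limit. In particular, $v$ agrees almost everywhere with a subharmonic function.

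\emph{Step 2: boundary values.} Put $A_t=\{1-2t<|z|<1-t\}$ and $I_t(y)=t^{-1}\int_{A_t}y\,d\lambda$. A nonnegative subharmonic function $y$ with $I_t(y)\to0$ as $t\to0$ vanishes, since its circular means increase. We claim that
\begin{equation}\label{eq:trace}
I_t\big(|q\psi'|v\big)\to0\qquad(t\to0).
\end{equation}
For $f\in H^\infty(\D)$, the function $g$ annihilates $(f(\zeta)-f(z))/(\zeta-z)$. Hence $fu$ is the Cauchy transform of $fg$ wherever the integral defining $u$ converges absolutely. At such a point $z$, take $f(\zeta)=f_k(\psi(\zeta))\rho(z)/(1-\bar z\zeta)$. By Minkowski's inequality,
$$
\big(|q\psi'|v\big)(z)\le|u(z)|S(z)^{1/2}\le\frac1\pi\int_\D\frac{\rho(z)}{|1-\bar z\zeta|\,|z-\zeta|}\,\big(|g|S^{1/2}\big)(\zeta)\,d\lambda(\zeta).
$$
Here $|g|S^{1/2}=G(Se^{-\Phi})^{1/2}$ is integrable. For $z\in A_t$ the kernel is at most $Ct(t+|z-\zeta|)^{-1}|z-\zeta|^{-1}$, and $\lambda(A_t\cap D(\zeta,s))\lesssim\min(s^2,ts)$. So $I_t$ of the kernel, as a function of $z$, is bounded uniformly in $t$ and $\zeta$. It tends to zero for each fixed $\zeta\in\D$. Dominated convergence gives \eqref{eq:trace}.

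\emph{Step 3: removing the factor $q\psi'$.} Let $q_n$ be the outer function with boundary modulus $\min(1,n|q|)$. Then $|q_n|\le\min(1,n|q|)$, $|q_n'|\le1/\rho$ and $|q_n|\to1$ in $\D$. Put $\chi=-\frac14\log\rho$ and
$$
\eta_n=-50\log\Big((e^n|\psi'|)^{-1/50}+e^{-\chi/50}\Big),\qquad\theta=e^{(\eta_n-\chi)/50}\in(0,1).
$$
Then $e^{\eta_n}\le\min(e^n|\psi'|,\rho^{-1/4})$ and $e^{\eta_n}\to\rho^{-1/4}$. Furthermore,
\begin{align*}
\partial\eta_n&=(1-\theta)\,\partial\log|\psi'|+\theta\,\partial\chi,\\
\partial\db\eta_n&=\frac\theta{4\rho^2}-\frac{\theta(1-\theta)}{50}\,\big|\partial\log|\psi'|-\partial\chi\big|^2 .
\end{align*}
Koebe's estimate gives $|\partial\log|\psi'||\le3/\rho$, and $|\partial\chi|\le1/(4\rho)$. So $|\partial\eta_n|\le3/\rho$, and $\eta_n$ is subharmonic because $(13/4)^2<50/4$. By \eqref{eq:kato} and \eqref{eq:trace}, the function $V_n=|q_n|e^{\eta_n}v$ satisfies
$$
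\Delta V_n\ge-28\rho^{-5/4}G,\qquad I_t(V_n)\to0\quad(t\to0).
$$
Since $\rho^{-1/4}\in L^2(\D)$, we have $\int\rho\cdot\rho^{-5/4}G\,d\lambda<\infty$. Hence there is a Green potential $U\ge0$ on $\D$ with $-\Delta U=28\rho^{-5/4}G$. The function $(V_n-U)^+$ agrees almost everywhere with a subharmonic function and is at most $V_n$, so it vanishes. Letting $n\to\infty$, we find $v\le\rho^{1/4}U$ almost everywhere. The circular means of $U$ decrease, so $I_t(v)\to0$. By Step 1, $v=0$.
\end{proof}

Dividing out a polynomial, as in \cite{BFW}, disposes of non-integrable weights. The polynomials in $H^2(\Omega,e^{-\varphi})$ form an ideal, since $\Omega$ is bounded.

\begin{lemma}\label{le:reduction}
Suppose that this ideal is generated by $Q\ne0$. Then $\varphi_0=\varphi-\log|Q|^2$ extends to a subharmonic function on $\Omega$, and $e^{-\varphi_0}$ is integrable. Multiplication by $Q$ is a unitary map from $H^2(\Omega,e^{-\varphi_0})$ onto $H^2(\Omega,e^{-\varphi})$.
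\end{lemma}

\begin{proof}
Let $a\in\Omega$ be a zero of $Q$ of order $m$. Since $Q/(z-a)$ is not in the space, $|z-a|^{2m-2}e^{-\varphi}$ is not integrable near $a$. Write $\varphi=\alpha\log|z-a|+\varphi_1$, where $\varphi_1$ is subharmonic with Lelong number zero at $a$. By Skoda's theorem \cite{Skoda}, each positive power of $e^{-\varphi_1}$ is integrable near $a$. H\"older's inequality then forces $\alpha\ge2m$. Thus $\varphi_0$ is subharmonic. If $f\in H^2(\Omega,e^{-\varphi})$, then $f/Q$ is locally square integrable and hence holomorphic. The other assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that polynomials are dense, and take $f_k$ from Proposition \ref{prop:majorant}. Write $f_k=\sum_{j\ge1}P_{kj}$ with polynomials satisfying $\|P_{kj}\|_{\Omega,\varphi}\le2^{2-j}\|f_k\|_{\Omega,\varphi}$. The series converges pointwise, and $|f_k|^2\le\sum_j2^j|P_{kj}|^2$. So the polynomials $2^{j/2}P_{kj}$ satisfy \eqref{eq:criterion}. This argument applies on every bounded simply connected domain.

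Conversely, assume \eqref{eq:criterion}. The space then contains a nonzero polynomial. By Lemma \ref{le:reduction}, we may replace $\varphi$ by $\varphi_0$ and $P_k$ by $P_k/Q$, and so assume that $e^{-\varphi}$ is integrable. By Lemma \ref{le:sufficient} with $q=1$, $H^\infty(\Omega)$ is dense. By Farrell's theorem (see \cite{RS,CF}), every bounded holomorphic function on a Carath\'eodory domain is a pointwise limit of polynomials uniformly bounded on the domain. These converge in $H^2(\Omega,e^{-\varphi})$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:bounded}]
Take $Q$ and $\varphi_0$ from Lemma \ref{le:reduction}. Write $Q=Q_1Q_2$, where $Q_1$ has all its zeros in $\Omega$ and $Q_2$ has none there. The subharmonic function $\varphi-\log|Q_1|^2$ is bounded above, so $|Q_2|^2e^{\varphi_0}$ is bounded. Zero-free univalent functions are outer \cite[Theorem 3.17]{Duren}, hence so is $Q_2\circ\psi$. Apply Lemma \ref{le:sufficient} to $\varphi_0$, with $q=Q_2\circ\psi$ and one constant function, and finish with Farrell's theorem as above.
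\end{proof}

\begin{proof}[Proof of Corollary \ref{co:other}]
For (a), merge the two sequences given by Theorem \ref{th:main}. In (b), $M$ is a nondecreasing convex function of $\log r$. If it is bounded, Corollary \ref{co:bounded} applies. Otherwise, a theorem of Abakumov and Doubtsov \cite{AD} gives $h_1,h_2\in\mathcal O(\D)$ with $|h_1|^2+|h_2|^2\asymp e^{M(|z|)}$. Averaging over circles, we find $a_k\ge0$ with $\sum a_k|z|^{2k}\asymp e^{M(|z|)}$. So $P_k=C\sqrt{a_k}\,z^k$ satisfies \eqref{eq:criterion} for large $C$.
\end{proof}

\section{Proof of Theorem \ref{th:general}}

For a compactly supported finite measure $\mu$, let $P^2(\mu)$ be the closure of the polynomials in $L^2(\mu)$. Let $W$ be the open set of points near which an estimate $|P(z)|\le C\|P\|_{L^2(\mu)}$ holds uniformly for all polynomials $P$. Each $f\in P^2(\mu)$ determines a function $\hat f\in\mathcal O(W)$. We use the following part of Thomson's theorem \cite{Thomson}; see also Brennan \cite{Brennan}.

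\begin{theorem}[Thomson]\label{th:thomson}
Suppose that $P^2(\mu)\ne L^2(\mu)$ and that $P^2(\mu)$ contains no nontrivial characteristic function. Then $W$ is a simply connected domain, and $f\mapsto\hat f$ maps $P^2(\mu)\cap L^\infty(\mu)$ onto $H^\infty(W)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:general}]
Assume \eqref{eq:criterion} and \eqref{eq:boundary}, and let $d\mu=\mathbf 1_\Omega e^{-\varphi}d\lambda$. Since $P^2(\mu)\subset\mathcal O(\Omega)$, Theorem \ref{th:thomson} applies, and $W\supset\Omega$. The series $\sum|P_k|^2$ converges on $W$, so $W$ does not meet $\partial\Omega$. Hence $W=\Omega$ and $H^\infty(\Omega)\subset P^2(\mu)$. Density follows from Lemma \ref{le:sufficient}.

Conversely, suppose that polynomials are dense. We first show that a finite positive measure $\nu$ on $\partial\Omega$ must vanish if
$$
\int|P|^2d\nu\le C\|P\|^2_{\Omega,\varphi}\quad\text{for all polynomials }P.
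$$
The identity on polynomials extends to a bounded map $J:H^2(\Omega,e^{-\varphi})\to L^2(\nu)$. For $f,g\in H^\infty(\Omega)$ we have $J(fg)=Jf\cdot Jg$. Indeed, approximating $g$ by polynomials proves this when $f$ is a polynomial, and approximating $f$ then proves it in general. Since $b^n\to0$ in norm, $(Jb)^n\to0$ in $L^2(\nu)$. Thus $|Jb|<1$ $\nu$-almost everywhere. Expanding $\psi$ in a power series gives $J(\psi(rb))=\psi(rJb)$ for $r<1$. As $r\to1$, $\psi(rb)$ tends boundedly to the coordinate function $z$. Therefore $z=\psi(Jb(z))\in\Omega$ for $\nu$-almost every $z$, and $\nu=0$.

By Lemma \ref{le:separation}, for each $n$ there are now finitely many polynomials $R_{nk}$ with $\sum_k|R_{nk}|^2>1$ on $\partial\Omega$ and $\sum_k\|R_{nk}\|^2_{\Omega,\varphi}\le2^{-n}$. Adjoin all of them to the sequence constructed in the first part of the proof of Theorem \ref{th:main}. The resulting sequence satisfies \eqref{eq:criterion} and \eqref{eq:boundary}.
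\end{proof}

\section{Proof of Theorem \ref{th:domains}}

A subset $V$ of a domain $B$ is \emph{dominating} if $\sup_V|f|=\sup_B|f|$ for all $f\in H^\infty(B)$. By Sarason's work \cite{Sarason1,Sarason2}, the weak-star closure of the polynomials in $H^\infty(\Omega)$ is $H^\infty(B)|_\Omega$, where $B\supset\Omega$ is a bounded simply connected domain in which $\Omega$ is dominating.

\begin{lemma}\label{le:dominating}
A bounded continuous subharmonic function $y\ge0$ on $B$ which vanishes on $\Omega$ vanishes identically.
\end{lemma}

\begin{proof}
By conformal mapping we may assume $B=\D$. Suppose that $\sup y=1$. The set $\Omega$ is connected and is not relatively compact in $\D$. Hence Beurling's projection theorem gives $c>0$ such that, for each $a\in\Omega$, we have $y\le1/2$ on the pseudohyperbolic disc $\Delta(a,c)$. By Littlewood's theorem, $y$ has radial limits almost everywhere, and it is majorized by their Poisson integral (see \cite{Tsuji}). By Egorov's theorem there are $r_0<1$ and a set $E\subset\partial\D$ of positive length with $y(r\zeta)>1/2$ for $\zeta\in E$, $r>r_0$.

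Almost every point of $\partial\D$ is a nontangential limit of points of a dominating set \cite{BSZ}. So some density point $\zeta$ of $E$ is a nontangential limit of points $a_n\in\Omega$. The radial projection of $\Delta(a_n,c)$ is an arc of length $\asymp1-|a_n|$, at distance $O(1-|a_n|)$ from $\zeta$. It misses $E$ for large $n$, which contradicts the choice of $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:domains}]
Assume (2), and let $\varphi$ be as in (1). If $h\in H^2(\Omega,e^{-\varphi})$ is orthogonal to the polynomials, then the integrable function $\bar he^{-\varphi}$ annihilates $H^\infty(\Omega)$. Lemma \ref{le:sufficient}, with $q=f_1=1$, gives $h=0$.

Now suppose that (2) fails, so that $B\ne\Omega$. Choose points $a_j\in\Omega$ which cluster at every point of $\partial\Omega$, and such that $\delta_j=1-|b(a_j)|$ satisfies $\delta_{j+1}\le\delta_j/100$. Let $X$ be the space of all $f\in\mathcal O(B)$ which are square integrable on $\Omega$ and bounded on $(B\setminus\Omega)\cup\{a_j\}$. Embed $X$ in $\ell^\infty\oplus L^2(\Omega)$ by $f\mapsto\big((f(a_j)),f|_\Omega\big)$.

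Let $f\in X$ and $m=\sup|f(a_j)|$. Then $|f|\le m$ on $B\cap\partial\Omega$. So Lemma \ref{le:dominating} applies to the function which equals $(|f|-m)^+$ on $B\setminus\Omega$ and $0$ on $\Omega$. It gives $|f|\le m$ on $B\setminus\Omega$. Consequently the unit ball of $X$ is bounded in $L^2(B)$, and it is compact for locally uniform convergence in $B$. It is therefore weak-star compact. By the Krein--\v Smulian theorem, $X$ is weak-star closed.

Pick $z_0\in B\cap\partial\Omega$. A branch of $\sqrt{z-z_0}$ on $\Omega$ is bounded and does not extend to $B$. Hence there are $(c_j)\in\ell^1$ and $g\in L^2(\Omega)$ such that
$$
\Lambda(f)=\sum_jc_jf(a_j)+\int_\Omega fg\,d\lambda
$$
vanishes on $X$, and so on the polynomials, but not on $\sqrt{z-z_0}$. It remains to find a weight as in (1) for which $\Lambda$ is bounded.

Let $b_j:\Omega\to\D$ be conformal with $b_j(a_j)=0$, and let $\Delta_j=\{|b_j|<1/2\}$. With $\delta=1-|b|$ we have $1-|b_j|^2\le4\min(\delta/\delta_j,\delta_j/\delta)$. It follows that the $\Delta_j$ are disjoint and that $\sum_j\min(-\log|b_j|,\log2)$ is bounded on $\Omega$. Define $\alpha_j\in[1,2)$ and $\varphi$ by
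$$
\frac{\lambda(\Delta_j)}{2-\alpha_j}=\lambda(\Delta_j)+|c_j|,\qquad\varphi=\sum_j\alpha_j\log|b_j| .
$$
Then $\varphi$ is negative and subharmonic. Moreover, $e^{-\varphi}$ is bounded outside $\bigcup\Delta_j$, and $e^{-\varphi}\asymp|b_j|^{-\alpha_j}$ on $\Delta_j$, uniformly in $j$. Koebe's theorem and the sub-mean value inequality in the coordinate $b_j$ give
$$
\int_{\Delta_j}e^{-\varphi}d\lambda\asymp\lambda(\Delta_j)+|c_j|,\qquad\int_{\Delta_j}|f|^2e^{-\varphi}d\lambda\gtrsim|c_j|\,|f(a_j)|^2 .
$$
So $e^{-\varphi}$ is integrable and $\Lambda$ is bounded on $H^2(\Omega,e^{-\varphi})$. Thus (1) fails.
\end{proof}

\section{Examples \ref{ex:growth} and \ref{ex:ball}}

Both examples come from one construction.

\begin{lemma}\label{le:example}
Let $\tau\in\{0,1/2\}$ and let $\omega$ be as in Example \ref{ex:growth}. There is a subharmonic function $\varphi\le\omega(|z|)$ on $\D$ such that $W=(1-|z|^2)^\tau e^{-\varphi}$ is integrable and polynomials are not dense in $H^2(\D,W)$.
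\end{lemma}

\begin{proof}
Put $s_0=0$ and $s_n=(3/4)^{1/N_n}$, where the integers $N_n$ increase so fast that $4s_n^{N_{n+1}}\le2^{-n}$ and $\omega(s_n)\ge4(n+1)$ for $n\ge1$. Define
$$
g_n=1-4z^{N_n},\qquad\alpha_n=2-2^{-n}N_n^{-1-\tau},\qquad\varphi=\sum_{n\ge1}\alpha_n\log|g_n|,
$$
and put $\Gamma=\prod g_n$ and $\Gamma_n=\Gamma/g_n$. On $A_n=\{s_{n-1}\le|z|\le s_n\}$ we have $2\le|g_k|\le5$ for $k<n$, and $|g_k-1|\le2^{1-k}$ for $k>n$. Hence, on $A_n$ and with absolute constants,
\begin{equation}\label{eq:annulus}
\varphi\le4n+C,\qquad|\Gamma_n|\gtrsim2^n,\qquad e^{-\varphi}\asymp|\Gamma_n|^{-2}|g_n|^{-\alpha_n}.
\end{equation}
After subtracting a constant, $\varphi\le\omega(|z|)$. On the set $\{|g_n|<1/2\}$, the map $g_n$ is $N_n$-to-one, $|g_n'|\asymp N_n$ and $1-|z|\asymp1/N_n$. Thus
$$
\int_{A_n}W\,d\lambda\lesssim4^{-n}\Big(1+\frac{N_n^{-1-\tau}}{2-\alpha_n}\Big)\lesssim2^{-n},
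$$
and $W$ is integrable. By \eqref{eq:annulus}, $|\Gamma|^2e^{-\varphi}$ is bounded, so $\Gamma\in H^2(\D,W)$.

For a small absolute $c$, the discs $D(a,c/N_n)$ about the $N_n$ zeros $a$ of $g_n$ are disjoint and lie in $A_n$. The sub-mean value inequality for $f/\Gamma_n$ gives
$$
\int_{D(a,c/N_n)}|f|^2W\,d\lambda\gtrsim\frac{N_n^{-2-\tau}}{2-\alpha_n}\Big|\frac{f(a)}{\Gamma_n(a)}\Big|^2\ge2^nN_n\Big|\frac{f(a)}{\Gamma'(a)}\Big|^2 .
$$
By the Cauchy--Schwarz inequality, the functional
$$
\Lambda(f)=f(0)+\sum_{\Gamma(a)=0}\frac{f(a)}{a\Gamma'(a)}
$$
is bounded on $H^2(\D,W)$. For a polynomial $P$, apply the residue theorem to $P/(z\Gamma)$ on the circles $|z|=s_n$, where $|\Gamma|\gtrsim2^n$. This gives $\Lambda(P)=0$. But $\Lambda(\Gamma)=1$.
\end{proof}

Example \ref{ex:growth} is the case $\tau=0$. For Example \ref{ex:ball}, take $\tau=1/2$ and $\omega(r)=-\frac12\log(1-r^2)$. Then $\widetilde\varphi(z,w)=\varphi(z)+\log|w|$ is negative and plurisubharmonic on the ball $\mathbb B\subset\C^2$. For $f\in\mathcal O(\mathbb B)$, integration in $w$ gives
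$$
\int_{\mathbb B}|f|^2e^{-\widetilde\varphi}\ge2\pi\int_\D|f(z,0)|^2W\,d\lambda,
$$
with equality when $f$ depends only on $z$. Hence $e^{-\widetilde\varphi}$ is integrable and $\Gamma(z)$ belongs to $H^2(\mathbb B,e^{-\widetilde\varphi})$. The bounded functional $f\mapsto\Lambda(f(\cdot,0))$ vanishes on all polynomials and not on $\Gamma$, so polynomials are not dense.

\end{document}
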